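\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\epsilon}
\newcommand{\dloc}{\dim_{\mathrm{loc}}}
\newcommand{\ldloc}{\underline{\dim}_{\mathrm{loc}}}
\newcommand{\udloc}{\overline{\dim}_{\mathrm{loc}}}
\DeclareMathOperator{\av}{av}

\begin{document}

\title{Sums of Mandelbrot cascades without independence or irrationality}
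\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the non-principal projections of a product of two Mandelbrot cascades, which act on ergodic measures and are mapped to the line by self-similar iterated function systems. Almost surely, in all directions at once, the dimension of the projection is the smaller of the dimension of the corresponding deterministic projection and the sum of the dimensions of the two random factors. The cascades may depend on each other in any way, the contraction ratios may be unequal, and there is no arithmetic or separation condition. This removes the independence, irrationality and homogeneity assumptions from a theorem of Bruce and Jin. We give applications to self-convolutions of cascades and to sums of coupled Mandelbrot percolations.
\end{abstract}

\maketitle

\section{Introduction}

Hochman and Shmerkin \cite{HS12} settled Furstenberg's sumset conjecture by showing that, when $\log a/\log b$ is irrational, every non-principal projection of the product of a $\times a$-invariant and a $\times b$-invariant measure has the largest possible dimension. Bruce and Jin \cite{BrJ} carried this over to systems with overlaps and to random measures. Their theorem is our starting point, and we first fix the notation needed to state it.

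Let $\Sigma_a=\{1,\dots,a\}^{\mathbb N}$ and $\Sigma_b=\{1,\dots,b\}^{\mathbb N}$, with left shift $\sigma$. Consider two iterated function systems (IFSs)
\[
\bm I=\{f_i(x)=r_ix+c_i\}_{i=1}^a,\qquad \bm J=\{g_j(x)=\rho_jx+c'_j\}_{j=1}^b,
\]
where $r_i,\rho_j\in(0,1)$ and $c_i,c_j'\in\R$ are arbitrary. For a finite word $u$ we write $[u]$ for its cylinder, $f_u$ for the corresponding composition and $r_u$ for the ratio of $f_u$. The canonical mapping is $\Phi_{\bm I}(\bm i)=\lim_n f_{\bm i|_n}(0)$. We use the same notation for $\bm J$, and put $\Phi=\Phi_{\bm I}\times\Phi_{\bm J}$.

Let $\mu$ and $\nu$ be ergodic measures on $\Sigma_a$ and $\Sigma_b$. Denote their entropies by $h_\mu,h_\nu$ and their Lyapunov exponents by $\chi_\mu=-\sum_i\mu([i])\log r_i$ and $\chi_\nu=-\sum_j\nu([j])\log\rho_j$. The local dimension of a measure $\lambda$ at $z$ is
\[
\dloc(\lambda,z)=\lim_{r\to0}\frac{\log\lambda(B(z,r))}{\log r}.
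\]
If it exists and is constant $\lambda$-a.e., then $\lambda$ is exact-dimensional and the constant is written $\dim\lambda$. Feng and Hu \cite{FH09} proved that $\Phi_{\bm I}(\mu)$ and $\Phi_{\bm J}(\nu)$ are exact-dimensional.

Now attach to the nonempty words $u$ over $\{1,\dots,a\}$ independent copies $V_u$ of a random variable $V\ge0$ such that
\[
\E(V)=1\quad\text{and}\quad h_V:=\E(V\log V)<h_\mu.
\]
Let $Q_u$ be the product of the weights of the nonempty prefixes of $u$. The Mandelbrot cascade $\wt\mu$ is the almost sure weak limit of
\[
\wt\mu_n=\sum_{|u|=n}Q_u\,\mu|_{[u]}.
\]
It is non-degenerate by a theorem of Barral and Jin \cite{BaJ}. Define $\wt\nu$ in the same way from weights $W_v$ with $h_W<h_\nu$. Up to scaling, the non-principal projections are $\pi_s(x,y)=x+sy$ with $s\ne0$. We wish to compare the two convolutions
\[
m_s=\pi_s\Phi(\mu\times\nu)\qquad\text{and}\qquad \wt m_s=\pi_s\Phi(\wt\mu\times\wt\nu).
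\]

The main result of Bruce and Jin \cite[Theorem 1.7]{BrJ} has three assumptions: each IFS has a single ratio, $r_i\equiv\delta$ and $\rho_j\equiv\rho$; the number $\log\delta/\log\rho$ is irrational; and the two cascades are independent. Its conclusion is that almost surely, if $\wt\mu$ and $\wt\nu$ are non-zero, then
\begin{equation}\label{BJ}
\dim\wt m_s=\min\{1,\dim\Phi_{\bm I}(\wt\mu)+\dim\Phi_{\bm J}(\wt\nu)\}
\end{equation}
for all $s\neq0$.

For deterministic measures with a Bernoulli structure more is known. Following work of Peres and Shmerkin \cite{PS09} on sets, B\'ar\'any, K\"aenm\"aki, Py\"or\"al\"a and Wu \cite{BKPW} treated quasi-Bernoulli measures on arithmetically independent conformal IFSs. Py\"or\"al\"a \cite{Py25} treated totally non-linear systems, and Shmerkin and Usuki \cite{SU26} computed $L^q$ dimensions under separation and a Diophantine condition. In these results the hypotheses rule out resonance, that is, a drop in dimension. Wu \cite{Wu25} showed that an ergodic CP-distribution in the plane has at most countably many directions in which the dimension drops.

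We remove all three assumptions. Formula \eqref{BJ} is then false in general, and we find what replaces it. Put
\[
D=\dim\Phi_{\bm I}(\mu)+\dim\Phi_{\bm J}(\nu),\qquad
\cE=\big\{s\ne0:\ \underline{\dim}_H\,m_s<\min\{1,D\}\big\},
\]
where $\underline{\dim}_H$ is the lower Hausdorff dimension. The set $\cE$ is deterministic and does not involve the weights. For $s\notin\cE\cup\{0\}$ the measure $m_s$ is exact-dimensional with dimension $\min\{1,D\}$.

\begin{theorem}\label{main}
Let $\bm I,\bm J,\mu,\nu,V,W$ be as above, and let the joint law of the two families $(V_u)$ and $(W_v)$ be arbitrary. The set $\cE$ is at most countable, and almost surely, if $\wt\mu$ and $\wt\nu$ are non-zero, the following statements hold.
\begin{enumerate}
\item[(i)] The measure $\Phi_{\bm I}(\wt\mu)$ is exact-dimensional with
\[
\dim\Phi_{\bm I}(\wt\mu)=\min\Big\{\dim\Phi_{\bm I}(\mu),\frac{h_\mu-h_V}{\chi_\mu}\Big\},
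\]
and likewise for $\Phi_{\bm J}(\wt\nu)$. Write $\wt D=\dim\Phi_{\bm I}(\wt\mu)+\dim\Phi_{\bm J}(\wt\nu)$.
\item[(ii)] For every $s\ne0$ such that $m_s$ is exact-dimensional, so is $\wt m_s$, and
\begin{equation}\label{formula}
\dim\wt m_s=\min\{\dim m_s,\wt D\}.
\end{equation}
In particular \eqref{BJ} holds for every $s\notin\cE\cup\{0\}$.
\item[(iii)] For every $s\in\cE$ and $\wt m_s$-a.e.\ $z$, both local dimensions below exist and
\[
\dloc(\wt m_s,z)=\min\{\dloc(m_s,z),\wt D\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (ii) and (iii) together cover every direction. The pointwise form in (iii) cannot be avoided. For instance, take base $4$ expansions which vanish at the positions of one parity and have fair independent digits in $\{0,1\}$ at the other positions, the parity being chosen at random. This measure is ergodic, and its convolution with itself has local dimensions $3/8$ and $1/2$ on sets of positive measure.
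\end{remark}

\begin{remark}
The model for \eqref{formula} is the formula of Barral and Feng \cite{BF18} for the principal projections of a single planar Mandelbrot measure; see also \cite{BaJ}. The exact-dimensionality in (i) was proved in \cite{FJ14} for Bernoulli measures and in \cite[Theorem 4.2]{BrJ} in general, with the dimension expressed through a conditional entropy. Our proof does not use these results.
\end{remark}

The next corollary lists cases with no exceptional direction. Case (a) contains the theorem of Bruce and Jin, now for dependent cascades. Case (c) says that a strong enough cascade destroys every resonance.

\begin{corollary}\label{cor1}
For any joint law of the cascades, almost surely on $\{\wt\mu\neq0,\ \wt\nu\ne0\}$, formula \eqref{BJ} holds for all $s\neq0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $r_u\ne\rho_v$ for all nonempty words $u,v$;
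\item[(b)] $\mu,\nu$ are fully supported Bernoulli measures and $\log r_i/\log\rho_j\notin\mathbb Q$ for some $i,j$;
\item[(c)] $\wt D\le\max\{\dim\Phi_{\bm I}(\mu),\dim\Phi_{\bm J}(\nu)\}$.
\end{enumerate}
\end{corollary}

When $V$ equals $1/p$ with probability $p$ and vanishes otherwise, $\Phi_{\bm I}(\wt\mu)$ lives on the Mandelbrot percolation
\[
K_{\bm I,p}=\Phi_{\bm I}\big(\{\bm i:Q_{\bm i|_n}>0\text{ for all }n\}\big).
\]

\begin{example}
Let $\eta$ be the natural measure on the middle-third Cantor set, and let $\wt\eta$ be obtained from it by percolation with $p>1/2$. The measure $\eta*\eta$ is self-similar with ratio $1/3$ and weights $1/4,1/2,1/4$, and it satisfies the open set condition. Theorem \ref{main} allows the two cascades to be equal, so almost surely on survival
\[
\dim\wt\eta*\wt\eta=\frac{\min\{\frac32\log2,\ 2\log(2p)\}}{\log3}.
\]
Thus the resonance of $\eta$ with itself persists exactly when $p>2^{-1/4}$.
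\end{example}

For sets we obtain the following, where $\dim$ is the common value of the Hausdorff and box-counting dimensions.

\begin{corollary}\label{cor2}
Suppose that $\bm I$ and $\bm J$ satisfy the open set condition and that $pa>1$, $p'b>1$. Define $\alpha,\alpha'$ by $p\sum_ir_i^\alpha=p'\sum_j\rho_j^{\alpha'}=1$. There is a countable set $\cE$ such that, for any joint law of the two percolations, almost surely if both are nonempty,
\[
\dim(K_{\bm I,p}+sK_{\bm J,p'})=\min\{1,\alpha+\alpha'\}\quad\text{for all }s\notin\cE\cup\{0\}.
\]
If $\log r_i/\log\rho_j\notin\mathbb Q$ for some $i,j$, then $\cE$ is empty.
\end{corollary}

\begin{remark}
For $s\in\cE$, Theorem \ref{main} reduces the random problem to the deterministic one, and we do not compute the dimension of $m_s$ itself. If $\mu,\nu$ are Bernoulli and the IFSs are homogeneous with $\log\delta/\log\rho\in\mathbb Q$, then $m_s$ is self-similar. Its dimension is then given by the entropy-rate formula of the recent preprint \cite{OAI26}; see also \cite{KK26}. Neither of these papers is used below.
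\end{remark}

\subsection*{Strategy of proofs}

The proof in \cite{BrJ} builds a stationary process from the pair of cascades. For a general joint law there need not be such a process, and the expectation of $\wt\mu\times\wt\nu$ need not be $\mu\times\nu$. We therefore prove concentration estimates for one cascade at a time, in a form that holds whatever the other cascade does.

The first estimate shows that $\wt\mu\times\wt\nu$ almost surely gives no mass to a given $\mu\times\nu$-null set. This yields the upper bounds. Applied to four factors, it also lets us treat uncountably many directions together.

For the lower bound we follow the $\wt m_s$-mass of a typical interval from scale $2^{-k}$ to scale $2^{-(1+\eps)k}$. Either the mass is already about as small as $2^{-k\wt D}$, or many pairs of cylinders contribute to it. In the second case the new random weights average out, and the mass decays at the deterministic rate. The averaging comes from a uniform bound on Fourier coefficients, as in the expansion of random Cayley graphs \cite{AR94}, and such a bound survives convolution with any measure.

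It remains to identify the deterministic rate with the local dimension of $m_s$. We express both through an entropy along fibres, in the manner of \cite{LY85,FH09}. To do so in every direction we need that each ergodic component of the zooming process has only countably many exceptional directions. This is Wu's theorem \cite{Wu25} in a setting with overlaps. We include a proof, based on his idea of comparing two nearby directions by means of Hochman's inverse theorem.

Section \ref{sec2} collects the tools. Null sets are treated in Section \ref{sec3}, and the deterministic theory in Section \ref{sec4}. We prove Theorem \ref{main} and Corollary \ref{cor1} in Section \ref{sec5}, and Corollary \ref{cor2} in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

Logarithms are in base $2$. We write $\|\lambda\|$ for the total mass of $\lambda$, and $C$ for a constant which may change from line to line. We put
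\[
d_\mu=\frac{h_\mu}{\chi_\mu},\quad \wt d_\mu=\frac{h_\mu-h_V}{\chi_\mu},\quad
d_\nu=\frac{h_\nu}{\chi_\nu},\quad \wt d_\nu=\frac{h_\nu-h_W}{\chi_\nu},\quad D^*=\min\{1,D\}.
\]

\subsection{Local dimension}
Let $\cD_k$ be the partition into dyadic cubes of side $2^{-k}$, and let $\cD_k(z)$ be the cube containing $z$. Lower and upper local dimensions are denoted by $\ldloc$ and $\udloc$.

\begin{lemma}\label{dom}
Let $\lambda,\lambda_1,\lambda_2,\dots$ be measures on $\R$ with uniformly bounded masses, and let $C>0$. For $\lambda$-a.e.\ $z$ and all large $k$,
\[
\lambda_k(B(z,C2^{-k}))\le k^2\lambda(\cD_k(z)).
\]
\end{lemma}

\begin{proof}
The $C2^{-k}$-neighbourhoods of the intervals in $\cD_k$ have bounded overlap. Hence the intervals containing a point at which the inequality fails have total $\lambda$-mass $O(k^{-2})$. Apply the Borel--Cantelli lemma.
\end{proof}

Taking $\lambda_k=\lambda$ shows that local dimensions may be computed a.e.\ with dyadic intervals. Taking $\lambda_k=\lambda'$ for any finite measure $\lambda'$ gives
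\begin{equation}\label{cmp}
\udloc(\lambda,z)\le\udloc(\lambda',z)\quad\text{for $\lambda$-a.e.\ }z.
\end{equation}
In particular $\udloc(\lambda,z)\le1$ a.e. We also recall that, by differentiation of measures, if $\lambda\le\lambda'$ then $\lambda$ and $\lambda'$ have the same lower and upper local dimensions $\lambda$-a.e.

\subsection{Entropy}
We write $H_k(\lambda)$ for the entropy of a probability measure $\lambda$ with respect to $\cD_k$. For random variables, $H(\cdot\,|\,\cdot)$ is conditional entropy, and $[Z]_k=\cD_k(Z)$.

We use the following standard facts; see \cite{FLR02,Ho14}. The difference $H_{k+n}(\lambda)-H_k(\lambda)$ is concave in $\lambda$, and lies in $[0,n]$ for measures on $\R$. A translation changes $H_k$ by $O(1)$, and $H_n(\alpha*\beta)\ge H_n(\beta)-O(1)$. For compactly supported $\lambda$, the ratio $H_n(\lambda)/n$ tends to $\dim\lambda$ if $\lambda$ is exact-dimensional. In general its upper limit is at most the packing dimension of any set carrying $\lambda$.

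\begin{lemma}\label{usc}
Suppose that $(A_n,B_n)\to(A,B)$ in law, where the first coordinates lie in a fixed finite set and the second in a Euclidean space. Then $\limsup_nH(A_n|B_n)\le H(A|B)$.
\end{lemma}

\begin{proof}
If $\mathcal P$ is a finite partition whose boundaries are null for the law of $B$, then $H(A_n|B_n)\le H(A_n|\mathcal P(B_n))\to H(A|\mathcal P(B))$. Take the infimum over $\mathcal P$.
\end{proof}

We need Hochman's inverse theorem \cite[Theorem 2.7]{Ho14}. The form below is obtained from the original by averaging over the components of each level and decreasing $\eps$.

\begin{theorem}[Hochman]\label{inv}
For all $\eps>0$ and $q\in\mathbb N$ there is $\delta>0$ such that the following holds for all large $n$. If $\alpha,\beta$ are probability measures on $[0,1)$ and $H_n(\alpha*\beta)\le H_n(\beta)+\delta n$, then all but at most $\eps n$ of the integers $0\le j<n$ satisfy
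\[
H_{j+q}(\beta)-H_j(\beta)\ge(1-\eps)q\quad\text{or}\quad H_{j+q}(\alpha)-H_j(\alpha)\le\eps q.
\]
\end{theorem}

\subsection{The Peyri\`ere measure}
By \cite[Theorem 2.3]{BaJ} and the Shannon--McMillan--Breiman theorem, the assumption $h_V<h_\mu$ implies that $\E\|\wt\mu\|=1$, and that almost surely $-\frac1n\log\wt\mu([\bm i|_n])\to h_\mu-h_V$ for $\wt\mu$-a.e.\ $\bm i$. In particular the martingales $\wt\mu_n([u])$ are uniformly integrable.

Under the Peyri\`ere measure $\mathbb Q(\mathrm d\omega,\mathrm d\bm i)=\mathbb P(\mathrm d\omega)\,\wt\mu_\omega(\mathrm d\bm i)$, the point $\bm i$ therefore has law $\mu$, and the weights $V_{\bm i|_n}$ are i.i.d.\ with the size-biased law of $V$. Put $M_u=Q_u\,\mu([u])$. Then $\mathbb Q$-almost surely
\begin{equation}\label{typ}
\begin{aligned}
\mu([\bm i|_n])&=2^{-nh_\mu+o(n)},& r_{\bm i|_n}&=2^{-n\chi_\mu+o(n)},\\
M_{\bm i|_n}&=2^{-n(h_\mu-h_V)+o(n)},\qquad& \wt\mu([\bm i|_n])&=2^{-n(h_\mu-h_V)+o(n)}.
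\end{aligned}
\end{equation}

\section{Null sets and products of dependent cascades}\label{sec3}

For independent cascades the next statement follows by taking expectations. Here the factors may even coincide.

\begin{proposition}\label{null}
Let $\wt\mu^1,\dots,\wt\mu^q$ be Mandelbrot cascades acting on ergodic measures $\mu^1,\dots,\mu^q$, each satisfying the assumptions of the introduction, with an arbitrary joint law. If $N$ is a null set for $\mu^1\times\dots\times\mu^q$, then almost surely it is a null set for $\wt\mu^1\times\dots\times\wt\mu^q$.
\end{proposition}

\begin{proof}
Consider first one cascade $\wt\mu$. Fix $0<c<h_\mu-h_V$ and $K\ge1$. Call a word \emph{light} if each of its prefixes $v$ satisfies $M_v\le K2^{-c|v|}$, and put
\[
\lambda_n=\sum_{|u|=n,\ u\text{ light}}Q_u\,\mu|_{[u]}.
\]
This is a measure-valued supermartingale, so it converges weakly almost surely to some $\lambda\le\wt\mu$. We have $\E\|\lambda_n\|=\mathbb Q(\bm i|_n\text{ is light})$, and the masses $\|\lambda_n\|\le\|\wt\mu_n\|$ are uniformly integrable. So \eqref{typ} gives
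\begin{equation}\label{exh}
\E\|\wt\mu-\lambda\|\to0\quad\text{as }K\to\infty.
\end{equation}

Let $\varphi:\Sigma_a\to[0,1]$ be a deterministic Borel function. Given the weights of the first $n$ generations, $\int\varphi\,\mathrm d\lambda_{n+1}$ is a sum of independent variables $Y_u$, $|u|=n+1$. They take values in $[0,B]$, where $B=K2^{-cn}$, and the sum of their means is at most $\int\varphi\,\mathrm d\lambda_n$. For $0<y\le1$ we have $\E e^{yY_u/B}\le\exp((y+y^2)\E Y_u/B)$, the expectations being conditional. Markov's inequality with $y=n^{-2}$ gives
\begin{equation}\label{chern}
\mathbb P\Big(\int\varphi\,\mathrm d\lambda_{n+1}>(1+n^{-2})\int\varphi\,\mathrm d\lambda_n+n^{-2}\Big)\le\exp\Big(-\frac{2^{cn}}{Kn^4}\Big).
\end{equation}

Now construct $\lambda_n^i$ and $\lambda^i$ for each of the $q$ cascades, with common $c$ and $K$. Let $O\supset N$ be open, and put
\[
I_n=(\lambda^1_n\times\dots\times\lambda_n^q)(O),\qquad S=1+\sup_{i,n}\|\wt\mu^i_n\|.
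\]
The variable $S$ is almost surely finite. We pass from $I_n$ to $I_{n+1}$ by changing one factor at a time.

When the $i$th factor is changed, the product of the other factors is a multiple of $\prod_{j\ne i}\mu^j$ on each product $P$ of cylinders of length $n+1$. For each such $P$ of positive measure, let $\varphi_P(\bm i)$ be the conditional $\prod_{j\neq i}\mu^j$-measure, given $P$, of the section of $O$ at $\bm i$. These are $2^{O(n)}$ deterministic functions, and we apply \eqref{chern} to all of them. Multiply the resulting inequalities by the random masses of the sets $P$ and sum. Outside an event of probability $\eps_{n_0}$ we obtain
\[
I_{n+1}\le(1+n^{-2})^q\,(I_n+qS^{q-1}n^{-2})\quad\text{for all }n\ge n_0.
\]
Here $\eps_{n_0}$ is bounded by a quantity which does not depend on $O$ and tends to $0$ as $n_0\to\infty$. Since $O$ is open, outside the same event
\[
(\lambda^1\times\dots\times\lambda^q)(N)\le\liminf_nI_n\le C\Big(I_{n_0}+\frac{S^{q-1}}{n_0}\Big),
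\]
where $C$ depends only on $q$.

For fixed $n_0$ the densities of the measures $\lambda^i_{n_0}$ are almost surely bounded. Hence $I_{n_0}\to0$ in probability as the $\mu^1\times\dots\times\mu^q$-measure of $O$ tends to $0$. Letting then $n_0\to\infty$ shows that $(\lambda^1\times\dots\times\lambda^q)(N)=0$ almost surely. Finally let $K\to\infty$ and use \eqref{exh}.
\end{proof}

\section{Skew product space and fibre entropy}\label{sec4}

This section involves only $\mu$ and $\nu$, not the cascades.

\subsection{The skew product}
Let $t_*$ and $t^*$ be the least and the largest of the numbers $-\log r_i$, $-\log\rho_j$. Put $X=\Sigma_a\times\Sigma_b\times[0,t^*]^2$, and write its points as $x=(\bm i,\bm j,t)$ with $t=(t_1,t_2)$. For $k\ge0$ let $\xi_k(x)=(u,v)$ consist of the shortest prefixes of $\bm i$ and $\bm j$, possibly empty, such that
\[
2^{-t_1}r_u\le2^{-k}\quad\text{and}\quad 2^{-t_2}\rho_v\le2^{-k}.
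\]
For fixed $t$, the sets $[\xi_k]=[u]\times[v]$ partition $\Sigma_a\times\Sigma_b$. The formula
\begin{equation}\label{defT}
T^kx=\big(\sigma^{|u|}\bm i,\ \sigma^{|v|}\bm j,\ (t_1-\log r_u-k,\ t_2-\log\rho_v-k)\big)
\end{equation}
defines the iterates of a map $T:X\to X$. Put
\[
U(x)=\big(2^{-t_1}\Phi_{\bm I}(\bm i),\,2^{-t_2}\Phi_{\bm J}(\bm j)\big),\qquad Z_s=\pi_sU.
\]
The pair $(t,\xi_k)$ determines $t\circ T^j$ for $0\le j\le k$ and $\xi_1\circ T^j$ for $0\le j<k$. Moreover
\begin{equation}\label{zoom}
U-2^{-k}\,U\circ T^k\quad\text{is a function of }(t,\xi_k).
\end{equation}

Take the natural extensions of $\mu$ and $\nu$, multiply by Lebesgue measure on $\{0\le t_1<-\log r_{i_0},\ 0\le t_2<-\log\rho_{j_0}\}$, normalise, and project to $X$. Call the result $\Theta$. It is $T$-invariant, because $T$ is a factor of the time-one map of the product of the two suspension flows. We have $\Theta\le C\,\mu\times\nu\times\mathrm{Leb}$, and the two sides are proportional on $\{t\in[0,t_*)^2\}$.

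Outside a set on which $t_1$ or $t_2$ takes one of finitely many values, $T$ is continuous and $\xi_1$ is locally constant. Let $\cM$ be the set of ergodic $T$-invariant probability measures which give this set measure zero. Then $\Theta$-a.e.\ $x$ is generic for some $\theta_x\in\cM$, and $\Theta=\int\theta_x\,\mathrm d\Theta(x)$. The phrase ``almost every $\theta$'' refers to this decomposition.

\subsection{Fibre entropy}
Given an invariant measure, we identify its natural extension with the stationary process $(t\circ T^j,\xi_1\circ T^{j-1})_{j\in\mathbb Z}$. Let $\cG_k$ be generated by the terms with $j\le k$. Then $\cG_k$ is generated by $\cG_0$ and $\xi_k$ for $k\ge 0$. The chain rule, \eqref{zoom} and martingale convergence give
\begin{equation}\label{rates}
\tfrac1nH(\xi_n|t)\downarrow H(\xi_1|\cG_0),\qquad \tfrac1nH(\xi_n|t,Z_s)\downarrow H(\xi_1|\cG_0,Z_s).
\end{equation}
Indeed, after shifting by $k$, the $k$th term of the chain rule is the entropy of $\xi_1$ conditioned on the last $k$ steps, together with $Z_s$ in the second case. In the same way
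\begin{equation}\label{add}
H(\xi_n|\cG_0)=nH(\xi_1|\cG_0),\qquad H(\xi_n|\cG_0,Z_s)=nH(\xi_1|\cG_0,Z_s).
\end{equation}
For $\theta\in\cM$ define
\[
F(\theta,s)=H_\theta(\xi_1|\cG_0,Z_s),\qquad \gamma(\theta,s)=d_\mu+d_\nu-F(\theta,s).
\]
By \eqref{rates} and Lemma \ref{usc}, $F$ is upper semicontinuous, hence Borel, on $\cM\times\R$. The next two lemmas show that $F$ is the growth rate of the number of cylinders along a fibre of $Z_s$.

\begin{lemma}\label{count}
Let $\theta\in\cM$, $s\in\R$ and $\eps>0$. There is an open neighbourhood $\cU$ of $\theta$, in the space of probability measures on $X$, with the following property. For all large $\ell$, all $t'\in[0,t^*]^2$ and all intervals $B$ of length $2^{-\ell}$,
\[
\#\Big\{\xi_\ell(x):\ t(x)=t',\ Z_s(x)\in B,\ \frac1\ell\sum_{k<\ell}\delta_{T^kx}\in\cU\Big\}\le2^{\ell(F(\theta,s)+\eps)}.
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $\ell\to\infty$ and with $\cU$ shrinking to $\theta$. In each of them select one point for each value of $\xi_\ell$. Let $x$ be uniform among the selected points, and let $k$ be independent and uniform in $\{0,\dots,\ell-1\}$. Then $T^kx\to\theta$ in law.

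By \eqref{zoom}, $Z_s(T^kx)$ is within $2^{k-\ell}$ of a function $\widehat Z$ of $(k,\xi_k(x))$. So for fixed $n$ the triple $(\xi_n(T^kx),t(T^kx),\widehat Z)$ converges in law to $(\xi_n,t,Z_s)$ under $\theta$. Summing the increments $H(\xi_{j+n})-H(\xi_j)$ over $j<\ell$ gives
\begin{align*}
\frac n\ell H(\xi_\ell(x))&\le H\big(\xi_n(T^kx)\,\big|\,k,\xi_k(x)\big)+O(n^2/\ell)\\
&\le H\big(\xi_n(T^kx)\,\big|\,t(T^kx),\widehat Z\big)+O(n^2/\ell).
\end{align*}
Lemma \ref{usc} now yields $F(\theta,s)+\eps\le\frac1nH_\theta(\xi_n|t,Z_s)$ for every $n$. This contradicts \eqref{rates}.
\end{proof}

Since $\Theta\ll\mu\times\nu\times\mathrm{Leb}$, the Shannon--McMillan--Breiman and Birkhoff theorems show that almost every $\theta$ satisfies
\begin{equation}\label{smb}
(\mu\times\nu)([\xi_n(x)])=2^{-n(d_\mu+d_\nu)+o(n)}\quad\text{for $\theta$-a.e.\ }x.
\end{equation}

\begin{lemma}\label{upper}
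Let $\theta\in\cM$ satisfy \eqref{smb}, and let $s\in\R$. For $\theta$-a.e.\ $x=(\bm v,t)$,
\[
(\mu\times\nu)\{\bm v':|Z_s(\bm v',t)-Z_s(x)|\le C2^{-n}\}\ge2^{-n\gamma(\theta,s)-o(n)},
\]
where $C$ depends only on $s$ and the IFSs.
\end{lemma}

\begin{proof}
The conditional information of $\xi_n$ given $\cG_0$ and $Z_s$ is the $n$th Birkhoff sum of that of $\xi_1$. It is therefore $nF(\theta,s)+o(n)$ almost surely. Let $\theta'$ be the conditional measure given $\cG_0$ and $Z_s$ at a typical point. Then this asymptotic and \eqref{smb} both hold $\theta'$-a.e. By Egorov's theorem they hold uniformly on a set of $\theta'$-measure at least $1/2$.

That set meets at least $2^{nF(\theta,s)-o(n)}$ of the disjoint cylinders $[\xi_n]$. Each of these has $\mu\times\nu$-mass at least $2^{-n(d_\mu+d_\nu)-o(n)}$ and contains a point $\bm v'$ with $Z_s(\bm v',t)=Z_s(x)$. By \eqref{zoom}, all of them lie in the set in the statement.
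\end{proof}

\subsection{Exceptional directions}

\begin{lemma}\label{L1}
Let $\theta\in\cM$ and $s\in\R$. Let $e_n$ be the entropy $H_n$ of the conditional law of $Z_s$ given $\cG_0$. Then $e_n/n$ converges in $L^1$ to a constant $\kappa(s)$. The same holds with $U$ in place of $Z_s$, with a limit $D_\theta$. For almost every $\theta$ we have $D_\theta=D$, and $\kappa(s)\le\gamma(\theta,s)$ for all $s$.
\end{lemma}

\begin{proof}
Concavity and \eqref{zoom} give $e_{k+n}-e_k\ge\E(e_n\circ T^k|\cG_0)-C$. Summing over $k<\ell$, we get
\[
\frac{e_\ell}\ell\ge\frac1n\,\E\Big(\frac1\ell\sum_{k<\ell}e_n\circ T^k\,\Big|\,\cG_0\Big)-\frac Cn-\frac{Cn}\ell.
\]
As $\ell\to\infty$ the right side tends in $L^1$ to $(\E e_n-C)/n$. Hence $\E e_n/n$ has a limit $\kappa(s)$, and $\E(\kappa(s)-e_\ell/\ell)^+\to0$. Together these give convergence in $L^1$. The argument for $U$ is identical.

If \eqref{smb} holds, then with probability tending to $1$ the variable $\xi_n$ takes one of $2^{n(d_\mu+d_\nu)+o(n)}$ values. Thus $H(\xi_1|\cG_0)\le d_\mu+d_\nu$. Also, by \eqref{zoom},
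\[
H([Z_s]_n|\cG_0)+H(\xi_n|\cG_0,Z_s)\le H([Z_s]_n,\xi_n|\cG_0)\le H(\xi_n|\cG_0)+C.
\]
With \eqref{add} this gives $\kappa(s)\le\gamma(\theta,s)$.

The measure $\Phi(\mu\times\nu)$ is exact-dimensional, so it is carried by a set of packing dimension $D$. Hence $D_\theta\le D$ for almost every $\theta$. Under $\Theta$, the conditional law of $U$ given $t$ has exact dimension $D$, so $H_\Theta([U]_n|t)=nD+o(n)$. By \eqref{zoom}, \eqref{rates} and \eqref{add},
\[
0\le H_\Theta([U]_n|t)-H_\Theta([U]_n|\cG_0)\le H_\Theta(\xi_n|t)-H_\Theta(\xi_n|\cG_0)+C=o(n).
\]
The invariant events of a stationary process are measurable with respect to its past, up to null sets. Therefore $H_\Theta([U]_n|\cG_0)$ is the average of $H_\theta([U]_n|\cG_0)$ over the ergodic components. So the average of $D_\theta$ is $D$, and $D_\theta=D$ for almost every $\theta$.
\end{proof}

The following is the version of Wu's theorem \cite{Wu25} that we need.

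\begin{proposition}\label{wu}
For every $\theta\in\cM$, the set $\{s:\kappa(s)<\min\{1,D_\theta\}\}$ is at most countable.
\end{proposition}

\begin{proof}
If not, the graph of $\kappa$ over this set has a non-isolated point. So there are $s$ with $\kappa:=\kappa(s)<\min\{1,D_\theta\}$ and a sequence $s'\to s$, $s'\ne s$, along which $\kappa(s')\to\kappa$. All $o(\cdot)$ terms below refer to this sequence. Put
\[
Z=Z_s,\qquad A=Z_{s'}-Z_s,\qquad \eps_n=\E|e_n/n-\kappa|,
\]
with $e_n$ defined from $Z_s$ as in Lemma \ref{L1}.

Add to $Z$ and $A$ two independent uniform variables in $[0,1]$, independent of everything else, and include these in $\cG_0$. This changes dyadic entropies by $O(1)$. From now on every entropy of random variables is conditioned on $\cG_0$. By \eqref{zoom}, given $\cG_k$ the variables $Z$ and $A$ are confined to intervals of lengths $C2^{-k}$ and $C|s'-s|2^{-k}$ respectively.

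Choose $\ell=\ell(s')\to\infty$ so fast that $\log(1/|s'-s|)=o(\ell)$ and
\begin{equation}\label{w0}
H([Z]_\ell)\le\kappa\ell+o(\ell),\qquad H([Z+A]_\ell)\le\kappa\ell+o(\ell).
\end{equation}
The pair $([Z]_\ell,[A]_\ell)$ determines $U$ up to an error $2^{-\ell+o(\ell)}$, so
\begin{equation}\label{w1}
H([Z]_\ell,[A]_\ell)\ge D_\theta\ell-o(\ell).
\end{equation}
We shall contradict \eqref{w1}. Write $\av$ for the average over $0\le k<\ell$. Let $\cF_k$ be generated by $\cG_0$, $[Z]_k$ and $[A]_k$. Let $\alpha_k$ and $\beta_k$ be the conditional laws of $A$ and $Z$ given $\cF_k$, rescaled to $[0,1)$. Fix $n$.

\smallskip
\emph{Step 1: $Z$ and $A$ are locally almost independent.} By telescoping, \eqref{w0} gives
\begin{equation}\label{w2}
\av H([Y]_{k+n}\,|\,[Y]_k)\le\kappa n+o(1)\quad\text{for }Y=Z\text{ and }Y=Z+A.
\end{equation}
Fix $L$. Once $|s'-s|\le2^{-L-n}$, the variables $[Z]_k$ and $[A]_{k+L+n}$ take boundedly many values given $\cG_k$. Therefore
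\begin{align*}
\sum_{j=k}^{k+L-1}H([Z]_{j+1}\,|\,[Z]_j,[A]_{j+n})&\ge H([Z]_{k+L}\,|\,[Z]_k,[A]_{k+L+n},\cG_k)\\
&\ge\E e_L-C.
\end{align*}
Average over $k$ and divide by $L$. As $L$ is arbitrary, $\av H([Z]_{k+1}\,|\,[Z]_k,[A]_{k+n})\ge\kappa-o(1)$. The chain rule then gives
\[
\av H([Z]_{k+n}\,|\,[Z]_k,[A]_{k+n})\ge\kappa n-o(1).
\]
Comparing with \eqref{w2}, we obtain
\begin{equation}\label{w3}
\av\E H_n(\beta_k)=\kappa n+o(1).
\end{equation}
We also see that the mutual information of $[Z]_{k+n}$ and $[A]_{k+n}$ given $\cF_k$ has average $o(1)$.

By Pinsker's inequality, the joint conditional law of these two variables is on average within $o(1)$ of the product of its marginals. It lives on $4^n$ points, where entropy is uniformly continuous. Hence, using \eqref{w2} for $Z+A$,
\[
\av\E H_n(\alpha_k*\beta_k)\le\av H([Z+A]_{k+n}|\cF_k)+C+o(1)\le\kappa n+C+o(1).
\]
Since always $H_n(\alpha_k*\beta_k)\ge H_n(\beta_k)-C$, Markov's inequality gives, for every $\delta>0$,
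\begin{equation}\label{w4}
\av\mathbb P\big(H_n(\alpha_k*\beta_k)>H_n(\beta_k)+\delta n\big)\le\frac C{\delta n}+o(1).
\end{equation}

\smallskip
\emph{Step 2: few levels of $\beta_k$ are nearly uniform.} Fix $q$, and put $h_{k,j}=H_{j+q}(\beta_k)-H_j(\beta_k)$. Consider the event in $\cG_{k+j}$ that each of the two intervals to which $\cG_{k+j}$ confines $Z$ and $A$ lies in one element of $\cD_k$. Because of the uniform translations, it has probability at least $1-C2^{-j}$. On this event, conditioning on $\cG_{k+j}\vee\cF_k$ is the same as conditioning on $\cG_{k+j}$. Concavity and \eqref{zoom} therefore give
\[
\E(\kappa q-h_{k,j})^+\le q\eps_q+C+Cq2^{-j}.
\]
On the other hand $\sum_{j<n}h_{k,j}\le qH_n(\beta_k)+q^2$. Together with \eqref{w3}, these bounds imply
\begin{equation}\label{w5}
\frac1n\sum_{j<n}\av\E\Big(\frac{h_{k,j}}q-\kappa\Big)^+\le\eps_q+\frac Cq+\frac{Cq}n+o(1).
\end{equation}

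\smallskip
\emph{Step 3: the inverse theorem.} Choose $\eps>0$ with $\kappa+3\eps<\min\{1,D_\theta\}$. Let $\delta=\delta(\eps,q)$ be given by Theorem \ref{inv}, and let $n$ be large. Whenever $\alpha_k,\beta_k$ satisfy the hypothesis of that theorem, telescoping gives
\[
H_n(\alpha_k)\le2\eps n+q+\#\{j<n:h_{k,j}\ge(1-\eps)q\}.
\]
By \eqref{w4} and \eqref{w5},
\[
\frac1n\av\E H_n(\alpha_k)\le2\eps+\frac qn+\frac C{\delta n}+\frac{\eps_q+C/q+Cq/n}{1-\eps-\kappa}+o(1).
\]
Taking first $q$ and then $n$ large makes this at most $3\eps+o(1)$. Finally,
\[
\frac1\ell H([Z]_\ell,[A]_\ell)\le\frac1n\av\E\big(H_n(\alpha_k)+H_n(\beta_k)\big)+o(1)\le\kappa+3\eps+o(1),
\]
which contradicts \eqref{w1}.
\end{proof}

We now return to $\Sigma_a\times\Sigma_b$. Given $t^0\in[0,t_*)^2$, write $\bar s=2^{t^0_2-t^0_1}s$, so that
\[
Z_{\bar s}(\bm v,t^0)=2^{-t_1^0}\pi_s\Phi(\bm v).
\]

\begin{corollary}\label{det}
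For Lebesgue-a.e.\ $t^0\in[0,t_*)^2$ there is a Borel set $\Sigma'$ of full $\mu\times\nu$-measure such that for every $\bm v\in\Sigma'$:
\begin{enumerate}
\item[(a)] the point $(\bm v,t^0)$ is generic for a measure $\theta_{\bm v}\in\cM$;
\item[(b)] with $\gamma_s(\bm v)=\gamma(\theta_{\bm v},\bar s)$, the set $E(\bm v)=\{s\ne0:\gamma_s(\bm v)<D^*\}$ is at most countable;
\item[(c)] $\udloc(m_s,\pi_s\Phi(\bm v))\le\gamma_s(\bm v)$ for every $s\in E(\bm v)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{L1} and Proposition \ref{wu}, for almost every $\theta$ the set $\{s:\gamma(\theta,s)<D^*\}$ is at most countable. For $\theta$-a.e.\ $x$ we have $\theta_x=\theta$, and the conclusion of Lemma \ref{upper} holds for all $s$ in this set. The points $x$ with these properties form a coanalytic, hence measurable, set. It has full $\Theta$-measure, and Fubini's theorem completes the proof.
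\end{proof}

\section{Dimension of projections}\label{sec5}

Fix $t^0$ as in Corollary \ref{det}. By Proposition \ref{null}, almost surely $\wt\mu\times\wt\nu$ is carried by $\Sigma'$. The main step is the following lower bound.

\begin{proposition}\label{lower}
Let $D_\mu,D_\nu\ge0$ be constants such that, almost surely, $\ldloc(\Phi_{\bm I}(\wt\mu),\cdot)\ge D_\mu$ holds $\Phi_{\bm I}(\wt\mu)$-a.e.\ and $\ldloc(\Phi_{\bm J}(\wt\nu),\cdot)\ge D_\nu$ holds $\Phi_{\bm J}(\wt\nu)$-a.e. Put
\[
\Delta=\min\{\wt d_\mu+D_\nu,\ \wt d_\nu+D_\mu\}.
\]
Then almost surely, for every $s\neq0$ and $\wt\mu\times\wt\nu$-a.e.\ $\bm v$,
\[
\ldloc(\wt m_s,\pi_s\Phi(\bm v))\ge\min\{\gamma_s(\bm v),\Delta\}.
\]
\end{proposition}

\subsection{A Fourier estimate for one cascade}
Fix a rational $\eps\in(0,1)$, and write $\ell=\ell(k)=\lfloor\eps k\rfloor$. Let $\Lambda_k$ be the set of minimal words $u$ with $2^{-t_1^0}r_u\le2^{-k}$. Let $\mathcal V_k$ be the $\sigma$-algebra generated by the weights $V$ of all prefixes of the words in $\Lambda_k$. Put
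\[
\mu_{[k]}=\sum_{u\in\Lambda_k}M_u\,\delta_{f_u(0)}.
\]
The masses $\|\mu_{[k]}\|$ form a nonnegative martingale, so they are almost surely bounded.

Write each $w\in\Lambda_{k+\ell}$ as $w=uu'$ with $u\in\Lambda_k$, and call $(r_u,u')$ the \emph{type} of $w$. The ratio $r_u$ takes polynomially many values in $k$, and $|u'|=O(\ell)$. So for large $k$ there are at most $2^{C_0\ell}$ types, where $C_0$ depends only on the IFSs. Call $w$ \emph{regular} if
\begin{enumerate}
\item[(R1)] $M_u\le2^{-k(\wt d_\mu-\eps)}$;
\item[(R2)] $\mu_{[k]}(\cD_k(f_u(0)))\le2^{-k(D_\mu-\eps)}$;
\item[(R3)] $\mu([w])\le2^{-\ell(d_\mu-\eps)}\mu([u])$;
\item[(R4)] $\wt\mu([w])\le M_u$.
\end{enumerate}
Almost surely, for $\wt\mu$-a.e.\ $\bm i$, the prefix of $\bm i$ in $\Lambda_{k+\ell}$ is regular for all large $k$. For (R1), (R3) and (R4) this follows from \eqref{typ}, since $\ell$ is proportional to $k$ and $\wt d_\mu>0$. For (R2) apply Lemma \ref{dom} with $\lambda=\Phi_{\bm I}(\wt\mu)$ and $\lambda_k=\mu_{[k]}$.

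For each type $\tau$ define
\[
\alpha_\tau=\sum_{w\text{ regular of type }\tau}\wt\mu([w])\,\delta_{f_w(0)},\qquad
\bar\alpha_\tau=\E(\alpha_\tau|\mathcal V_k).
\]
Each $u\in\Lambda_k$ contributes at most one term. Conditions (R1)--(R3) are $\mathcal V_k$-measurable. So in both measures the coefficient of $w=uu'$ is at most $M_u$, and it vanishes unless (R1)--(R3) hold. Consequently both measures have mass at most $\|\mu_{[k]}\|$, and by (R2)
\begin{equation}\label{fro}
\alpha_\tau(B),\ \bar\alpha_\tau(B)\le C2^{-k(D_\mu-\eps)}\quad\text{for every interval $B$ of length }2^{-k}.
\end{equation}
Since $\E(\wt\mu([w])|\mathcal V_k)=Q_u\mu([w])$, condition (R3) shows that
\begin{equation}\label{coef}
\text{the coefficient of $uu'$ in $\bar\alpha_\tau$ is at most }2^{-\ell(d_\mu-\eps)}M_u.
\end{equation}

\begin{lemma}\label{four}
Almost surely, for all large $k$, all types $\tau$ and all $|\zeta|\le2^{3k}$, the Fourier transforms satisfy
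\[
\big|\widehat{\alpha_\tau}(\zeta)-\widehat{\bar\alpha_\tau}(\zeta)\big|^2\le2^{-k(\wt d_\mu-2\eps)}.
\]
\end{lemma}

\begin{proof}
Given $\mathcal V_k$, the difference is a sum of independent centred variables, indexed by words $u$ satisfying (R1). The real and imaginary parts of the term indexed by $u$ lie in intervals of length $M_u$. The sum of $M_u^2$ over these words is at most $2^{-k(\wt d_\mu-\eps)}\|\mu_{[k]}\|$. By Hoeffding's inequality, the squared modulus of the difference exceeds $k^22^{-k(\wt d_\mu-\eps)}\|\mu_{[k]}\|$ with probability at most $4e^{-k^2}$.

Apply this to all types and to a net of mesh $2^{-k(\wt d_\mu+1)}$ in $[-2^{3k},2^{3k}]$. There are $2^{O(k)}$ events, so the Borel--Cantelli lemma applies. Both Fourier transforms are $C\|\mu_{[k]}\|$-Lipschitz, which extends the bound from the net to the whole interval.
\end{proof}

\subsection{Proof of Proposition \ref{lower}}
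Make the same construction for $\wt\nu$, obtaining masses $M'_v$, measures $\nu_{[k]}$ and types $\tau'$. Each almost sure statement of the last subsection concerns only one of the cascades. We may therefore fix a realisation for which all of them hold, for both cascades and every rational $\eps$, and for which $\Sigma'$ carries $\wt\mu\times\wt\nu$. No further probabilistic estimate on the weights is needed.

Fix $s\neq0$ and rational numbers $\eps\in(0,1)$ and $\gamma$. The constants $C$ may now depend on $s$ and on the realisation. Let $\beta_{\tau'},\bar\beta_{\tau'}$ be the analogues of $\alpha_\tau,\bar\alpha_\tau$ for $\wt\nu$, pushed forward by $y\mapsto sy$.

\smallskip
\emph{Step 1: restriction to a good set.} Cover $\{\theta\in\cM:\gamma(\theta,\bar s)\ge\gamma\}$ by countably many of the neighbourhoods that Lemma \ref{count} provides for its members, in the direction $\bar s$. For each of them the count in that lemma is at most $2^{\ell(d_\mu+d_\nu-\gamma+\eps)}$.

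Fix one such $\cU$ and a large integer $k_0$. Let $G$ be the set of $\bm v$ such that, for every $k\ge k_0$, both words of $\xi_{k+\ell}(\bm v,t^0)$ are regular and
\[
\frac1\ell\sum_{j=k}^{k+\ell-1}\delta_{T^j(\bm v,t^0)}\in\cU.
\]
For $\bm v\in\Sigma'$ these averages converge to $\theta_{\bm v}$, because $\ell$ is proportional to $k$. Hence the countably many sets $G$ cover $\wt\mu\times\wt\nu$-almost all of $\{\gamma_s\ge\gamma\}$. Put
\[
\lambda=\pi_s\Phi\big((\wt\mu\times\wt\nu)|_G\big),\qquad\lambda_k=\pi_s(\mu_{[k]}\times\nu_{[k]}).
\]

Let $\psi:\R\to[0,1]$ be smooth, compactly supported and equal to $1$ on a large interval around $0$. Put $\psi_k(y)=\psi(2^{k+\ell}y)$. Call $(\tau,\tau')$ \emph{admissible} if it is the pair of types of some point of $G$. For $k\ge k_0$, $J\in\cD_{k+\ell}$ and every $y\in J$,
\begin{equation}\label{split}
\lambda(J)\le\sum_{(\tau,\tau')\text{ admissible}}\alpha_\tau*\beta_{\tau'}*\psi_k(y)\le P_k(y)+R_k(y),
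\end{equation}
where
\[
P_k=\sum_{(\tau,\tau')\text{ admissible}}\bar\alpha_\tau*\bar\beta_{\tau'}*\psi_k,\qquad
R_k=\sum_{\tau,\tau'}\big|(\alpha_\tau*\beta_{\tau'}-\bar\alpha_\tau*\bar\beta_{\tau'})*\psi_k\big|.
\]

\smallskip
\emph{Step 2: the main term.} Expand $P_k(y)$ as a sum over pairs of words $(uu',vv')$, and fix $(u,v)$. There is no contribution unless $|f_u(0)+sg_v(0)-y|\le C2^{-k}$.

By \eqref{defT}, the ratios $r_u,\rho_v$ determine the value $t'$ of $t\circ T^k$. If the types of $(uu',vv')$ are admissible, then $(u',v')=\xi_\ell(x)$ for some $x$ with $t(x)=t'$ and $\frac1\ell\sum_{j<\ell}\delta_{T^jx}\in\cU$. For this $x$,
\[
f_{uu'}(0)+sg_{vv'}(0)=f_u(0)+sg_v(0)+2^{t_1^0-k}Z_{\bar s}(x)+O(2^{-k-\ell}).
\]
So a non-zero contribution forces $Z_{\bar s}(x)$ into an interval of length $C2^{-\ell}$ determined by $u,v,y$. By Lemma \ref{count}, at most $C2^{\ell(d_\mu+d_\nu-\gamma+\eps)}$ pairs $(u',v')$ contribute. By \eqref{coef}, each contributes at most $2^{-\ell(d_\mu+d_\nu-2\eps)}M_uM'_v$. Summing over $(u,v)$ gives, for large $k$,
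\begin{equation}\label{mainterm}
P_k(y)\le C2^{-\ell(\gamma-3\eps)}\lambda_k(B(y,C2^{-k})).
\end{equation}

\smallskip
\emph{Step 3: the error term.} Write
\[
\alpha_\tau*\beta_{\tau'}-\bar\alpha_\tau*\bar\beta_{\tau'}=(\alpha_\tau-\bar\alpha_\tau)*\beta_{\tau'}+\bar\alpha_\tau*(\beta_{\tau'}-\bar\beta_{\tau'}).
\]
By \eqref{fro} for the second cascade,
\[
\|\beta_{\tau'}*\psi_k\|_2^2\le\|\beta_{\tau'}*\psi_k\|_\infty\|\beta_{\tau'}*\psi_k\|_1\le C2^{-k(D_\nu-\eps)}2^{-k-\ell}.
\]
Now apply Plancherel's theorem and Lemma \ref{four}. Since $\widehat\psi$ decays rapidly and $\ell\le k$, the frequencies outside the range of that lemma contribute $O(2^{-Nk})$ for every $N$. We get
\[
2^{k+\ell}\|(\alpha_\tau-\bar\alpha_\tau)*\beta_{\tau'}*\psi_k\|_2^2\le C2^{-k(\wt d_\mu+D_\nu-3\eps)}.
\]
The other term satisfies the same bound with $\wt d_\nu+D_\mu$ in place of $\wt d_\mu+D_\nu$. There are at most $2^{2C_0\ell}$ pairs of types. So with $C_1=4C_0+4$, for large $k$,
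\begin{equation}\label{err}
2^{k+\ell}\|R_k\|_2^2\le2^{-k(\Delta-C_1\eps)}.
\end{equation}

Put $\Delta'=\Delta-(C_1+1)\eps$. Call $J\in\cD_{k+\ell}$ \emph{bad} if $\lambda(J)>2^{-k\Delta'}$ and $R_k\ge\lambda(J)/2$ throughout $J$. By \eqref{err},
\[
\sum_{J\text{ bad}}\lambda(J)\le2^{k\Delta'}\sum_{J\text{ bad}}\lambda(J)^2\le4\cdot2^{k\Delta'}2^{k+\ell}\|R_k\|_2^2\le4\cdot2^{-\eps k}.
\]
Thus $\lambda$-a.e.\ $z$ lies in a bad interval for only finitely many $k$.

\smallskip
\emph{Step 4: iteration.} If $J$ is not bad, then either $\lambda(J)\le2^{-k\Delta'}$, or by \eqref{split} we have $\lambda(J)\le2P_k(y)$ for some $y\in J$. Combine this with \eqref{mainterm} and Lemma \ref{dom}. For $\lambda$-a.e.\ $z$ and all large $k$ we obtain
\[
\lambda(\cD_{k+\ell}(z))\le\max\big\{2^{-\ell(\gamma-4\eps)}\lambda(\cD_k(z)),\ 2^{-k\Delta'}\big\}.
\]
Let $c=\min\{\gamma-4\eps,\Delta'/(1+\eps)\}$. If $c>0$, it follows that $2^{ck}\lambda(\cD_k(z))$ stays bounded along a sequence $k_{j+1}=k_j+\lfloor\eps k_j\rfloor$ with $k_1$ large. Hence $\ldloc(\lambda,z)\ge c/(1+\eps)$ for $\lambda$-a.e.\ $z$, and this is trivial if $c\le0$.

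Since $\lambda\le\wt m_s$, the same bound holds for $\ldloc(\wt m_s,\pi_s\Phi(\bm v))$ at $\wt\mu\times\wt\nu$-a.e.\ $\bm v\in G$. It therefore holds at a.e.\ $\bm v$ with $\gamma_s(\bm v)\ge\gamma$. Let $\eps\to0$, and let $\gamma$ range over the rationals. \qed

\subsection{Proof of Theorem \ref{main}}

We begin with the deterministic measures. Apply Proposition \ref{lower} with $V=W\equiv1$, $D_\mu=\dim\Phi_{\bm I}(\mu)$ and $D_\nu=\dim\Phi_{\bm J}(\nu)$. As $d_\mu\ge D_\mu$ and $d_\nu\ge D_\nu$, we have $\Delta\ge D$. In the other direction, $\udloc(m_s,\cdot)\le D^*$ a.e., because $\pi_s$ is Lipschitz and takes values in $\R$. Together with Corollary \ref{det}(c) this gives, for each $s\neq0$,
\begin{equation}\label{detdim}
\dloc(m_s,\pi_s\Phi(\bm v))=\min\{\gamma_s(\bm v),D^*\}\quad\text{for $\mu\times\nu$-a.e.\ }\bm v.
\end{equation}
In particular
\begin{equation}\label{Echar}
\cE=\big\{s:\ (\mu\times\nu)\{\bm v\in\Sigma':s\in E(\bm v)\}>0\big\}.
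\end{equation}
By the Lusin--Novikov theorem, the Borel set $\{(\bm v,s):s\in E(\bm v)\}$ is a countable union of graphs of Borel functions of $\bm v$. Every point of $\cE$ is an atom of the distribution of one of these functions. Hence $\cE$ is at most countable.

\smallskip
\emph{Part (i).} Since $\E\wt\mu=\mu$, inequality \eqref{cmp} bounds the upper local dimension of $\Phi_{\bm I}(\wt\mu)$ a.e.\ by $\dim\Phi_{\bm I}(\mu)$. By \eqref{typ} it is also at most $\wt d_\mu$.

For the lower bound use an auxiliary second factor: two copies of the map $x\mapsto x/2$, the uniform Bernoulli measure, and $W\equiv1$. For this factor $\wt d_\nu=1$, $m_1=\Phi_{\bm I}(\mu)$ and $\wt m_1=\Phi_{\bm I}(\wt\mu)$. By \eqref{detdim} and Proposition \ref{null}, almost surely $\gamma_1\ge\dim\Phi_{\bm I}(\mu)$ holds $\wt\mu\times\wt\nu$-a.e. Proposition \ref{lower} with $D_\mu=D_\nu=0$ now gives the lower bound $\min\{\dim\Phi_{\bm I}(\mu),\wt d_\mu\}$. The case of $\wt\nu$ is symmetric.

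\smallskip
We can now apply Proposition \ref{lower} to the original pair, taking for $D_\mu,D_\nu$ the dimensions found in (i). Then $\Delta\ge\wt D$. So almost surely, for every $s\ne0$ and $\wt\mu\times\wt\nu$-a.e.\ $\bm v$, the point $z=\pi_s\Phi(\bm v)$ satisfies
\begin{equation}\label{both}
\min\{\gamma_s(\bm v),\wt D\}\le\ldloc(\wt m_s,z)\le\udloc(\wt m_s,z)\le\min\{1,\wt D\}.
\end{equation}

\emph{Part (iii).} As $\cE$ is countable, Proposition \ref{null} shows that almost surely, for all $s\in\cE$, the identity in \eqref{detdim} holds $\wt\mu\times\wt\nu$-a.e. The lower bound in (iii) then follows from \eqref{both}. The upper bound follows from \eqref{both} and from \eqref{cmp} with $\lambda=\wt m_s$ and $\lambda'=m_s$.

\smallskip
\emph{Part (ii).} Suppose that $s\in\cE$ and $m_s$ is exact-dimensional. By Proposition \ref{null}, $\dloc(m_s,z)=\dim m_s$ for $\wt m_s$-a.e.\ $z$, so (iii) gives \eqref{formula}.

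To treat all $s\notin\cE$ together, consider
\[
N=\{(\bm v,\bm v')\in\Sigma'\times\Sigma':\ E(\bm v)\cap E(\bm v')\not\subset\cE\}.
\]
This set is Borel, by the description through graphs above. Each $E(\bm v)$ is countable, so \eqref{Echar} and Fubini's theorem show that $N$ is $(\mu\times\nu)^2$-null. Apply Proposition \ref{null} to the four cascades $\wt\mu,\wt\nu,\wt\mu,\wt\nu$. Almost surely $N$ is $(\wt\mu\times\wt\nu)^2$-null.

For every $s\notin\cE\cup\{0\}$, the set $N$ contains the Cartesian square of $\{\bm v:s\in E(\bm v)\}$. Hence $\gamma_s\ge D^*$ holds $\wt\mu\times\wt\nu$-a.e. Since $\wt D\le D$, we have $\min\{D^*,\wt D\}=\min\{1,\wt D\}$, and \eqref{both} gives \eqref{formula}. \qed

\subsection{Proof of Corollary \ref{cor1}}

(a) We show that $\cE$ is empty. Suppose that $s\in\cE$. The identity \eqref{Echar} is valid for almost every choice of $t^0$, so
\[
\Theta\{x:\gamma(\theta_x,2^{t_2-t_1}s)<D^*\}>0.
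\]
For almost every $\theta$ the set $\{s':\gamma(\theta,s')<D^*\}$ is countable. Hence, for some $\theta$, the function $t_2-t_1$ is constant on a set of positive $\theta$-measure. By Poincar\'e recurrence, some point of this set returns to it at arbitrarily large times. Then \eqref{defT} gives nonempty words with $r_u=\rho_v$, contrary to the hypothesis.

(b) By \cite[Theorem 1.5]{BKPW}, if $\log r_i/\log\rho_j\notin\mathbb Q$ for some $i,j$, the convolution of the two self-similar measures has dimension $\min\{1,D\}$. Conjugating $\bm J$ by $y\mapsto sy$ preserves its ratios, so $\cE$ is empty.

(c) The lower Hausdorff dimension of a convolution is at least that of either factor. Hence $\underline{\dim}_H\,m_s\ge\wt D$ for every $s\neq0$. For $s\in\cE$, Proposition \ref{null} and Theorem \ref{main}(iii) give $\dim\wt m_s=\wt D$. All other directions are covered by Theorem \ref{main}(ii). \qed

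\section{Application to coupled percolations}\label{sec6}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $\mu$ be the Bernoulli measure with weights $pr_i^\alpha$, and let $V$ be the percolation weight. Then $h_V=-\log p$ and $h_\mu-h_V=\alpha\chi_\mu>0$. Under the open set condition $\dim\Phi_{\bm I}(\mu)=h_\mu/\chi_\mu\ge\alpha$. So Theorem \ref{main}(i) gives $\dim\Phi_{\bm I}(\wt\mu)=\alpha$ when $\wt\mu\ne0$.

The probability that $\wt\mu=0$ is less than $1$, and it is a fixed point of the generating function $x\mapsto(1-p+px)^a$. It therefore equals the extinction probability. Thus almost surely $\wt\mu\neq0$ whenever $K_{\bm I,p}\ne\emptyset$.

Define $\nu$ and $W$ in the same way, and let $\cE$ be the exceptional set of the pair $\mu,\nu$. Theorem \ref{main}(ii) gives
\[
\dim_H(K_{\bm I,p}+sK_{\bm J,p'})\ge\min\{1,\alpha+\alpha'\}\quad\text{for all }s\notin\cE\cup\{0\}.
\]
By the proof of Corollary \ref{cor1}(b), $\cE$ is empty if some $\log r_i/\log\rho_j$ is irrational.

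For the upper bound, the expected number of words $u\in\Lambda_k$ with $Q_u>0$ is
\[
\sum_{u\in\Lambda_k}p^{|u|}=\sum_{u\in\Lambda_k}\mu([u])\,r_u^{-\alpha}\le C2^{k\alpha}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely $\overline{\dim}_BK_{\bm I,p}\le\alpha$. Likewise $\overline{\dim}_BK_{\bm J,p'}\le\alpha'$. Hence every set $K_{\bm I,p}+sK_{\bm J,p'}$ has upper box-counting dimension at most $\min\{1,\alpha+\alpha'\}$.
\end{proof}

\end{document}
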